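# Exact Temperature Dependence of Quarkonium Masses and Sizes in the Screened Cornell Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radial Schrödinger equation with the Debye-screened Cornell potential is studied without expanding the potential. For all couplings and all radial and orbital quantum numbers, we prove that the probability inside any radius strictly decreases with the Debye mass. We then prove that each quarkonium mass has at most one stationary point, which is a maximum. The mass decreases at all temperatures if and only if the vacuum mean square radius is at least $2B/A$, where $A$ is the string tension and $B$ the Coulomb coupling. For the extended Cornell potential, all masses decrease above an explicit Debye mass, and the lowest level of each partial wave has at most one stationary point.

## 1. Introduction

Color screening changes the masses and sizes of heavy quarkonia, which makes them probes of hot QCD matter. The standard potential model is that of Karsch, Mehr and Satz [1]. Calculations with particular parameters show that the low-lying states grow with temperature, while their masses may rise or fall depending on their size [1,2]. Analytic dissociation criteria are known for Yukawa-type potentials [3].

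Ahmadov et al. [4] and Aydın [5] treated the model with additional inverse-square and quadratic terms. They expanded the potential twice and applied the Nikiforov–Uvarov method. From the resulting formula, Ref. [5] concluded that the masses strictly decrease at high temperature. Such expansions replace the interaction by a Kratzer potential, whose spectrum can be very different [6]. The conclusion therefore remained unproved for the model itself.

Rigorous methods for quarkonium wave functions are reviewed in [7,8]. The closest recent work is that of Wang, Jia, Wu and Chen [9]. Extending a Wronskian argument of Martin, they show that a monotone perturbation orders the radial distributions of nodeless states. For radial excitations, their spatial result orders only the positions of the nodes. This does not determine how radii change, or the sign of the second-order energy shift.

Here we order the full distributions of all states under screening, and use this to determine the shape of every mass curve. We also prove the high-temperature claim of [5] with an explicit threshold. To our knowledge, Theorems 1, 3 and 4 are new, as is Theorem 2 for states with nodes.

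Section 2 contains the theorems and their proofs. Section 3 treats binding energies and thermodynamic quantities, Section 4 applies the results to published parameters, and Section 5 concludes.

## 2. Screened Radial Schrödinger Equation and Quarkonia Masses

With $\hbar=1$ and Debye mass $m=m_D(T)$, the potential of [4,5] is

$$V(r,m)=(A+Dr)\frac{1-e^{-mr}}{m}+\Big(\frac{C}{r^2}-\frac Br\Big)e^{-mr}. \tag{1}$$

The constants satisfy $A,B>0$ and $C,D\ge0$. The case $C=D=0$ is the model of [1]. The normalized radial function with $n$ nodes obeys

$$u''=Qu,\qquad Q=\frac{\lambda}{r^2}+2\mu(V-E),\qquad \lambda=L(L+1),$$

and the mass is $M=2m_q+E$. We state results in terms of $m$. They apply to $T$ wherever $m_D(T)$ is increasing. A prime denotes $\partial_r$, a dot denotes $\partial_m$, and $\langle f\rangle=\int_0^\infty fu^2dr$.

For $m>0$, discrete eigenvalues and eigenfunctions are analytic in $m$ [10]. Both $u$ and $\dot u$ decay exponentially, and their Frobenius expansions at the origin have an exponent independent of $m$. These facts justify the differentiations and integrations by parts below.

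For $C=D=0$, the function $V-A/m$ increases with $m$. Each level is therefore bound on an interval $0<m<m_{nL}$.

### 2.1 Preliminary inequalities and the high-temperature region

At the Debye mass under study, choose units in which $m=2\mu=1$. The units are held fixed when differentiating. The couplings become

$$\sigma=\frac{2\mu A}{m^3},\qquad \alpha=\frac{2\mu B}{m},\qquad c=2\mu C,\qquad \delta=\frac{2\mu D}{m^4}.$$

Define

$$g_k=\int_0^r s^{k-1}e^{-s}ds,\quad J_k=\int_0^r g_k\,ds,\quad z=g_1=1-e^{-r},\quad \Sigma=\sigma+\delta r,\quad U=\Big(\alpha-\frac cr\Big)e^{-r}.$$

Then

$$V=\Sigma z-\frac Ur,\qquad W:=\dot V=U-\Sigma g_2,\qquad \dot W=-rU+\Sigma g_3,\qquad \dot E=\langle W\rangle. \tag{2}$$

Let $K=\int u'^2dr+\lambda\langle r^{-2}\rangle$, so that the virial theorem reads $2K=\langle rV'\rangle$. We also write

$$\langle f\rangle_*=\frac{\langle fe^{-r}\rangle}{\langle e^{-r}\rangle},\quad t=\langle z\rangle,\quad X=\Big\langle\frac1{e^r-1}\Big\rangle,\quad \xi=\Big\langle\frac1r\Big\rangle_*,\quad w=\langle\Sigma g_2\rangle.$$

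Expanding $\int[u'-((e^r-1)^{-1}-X)u]^2dr\ge0$ gives $K\ge X(1+X)$. Also $1+X=\langle1/z\rangle\ge1/t$, and $1/z\ge1/r+1/2$. Hence

$$K\ge\frac Xt,\qquad X\ge\frac{1-t}{t},\qquad X\ge(1-t)\Big(\xi+\frac12\Big). \tag{3}$$

Next, $g_2=z-re^{-r}=\sum_{k\ge2}z^k/[k(k-1)]\ge3z^2/(6-2z)$. Apply Jensen's inequality to the last function. Apply Chebyshev's inequality, with weight $zu^2$, to the nondecreasing functions $\Sigma$ and $g_2/z$. The results are

$$\langle g_2\rangle\ge\frac{3t^2}{6-2t}\ge\frac{t^2}{2},\qquad \langle\Sigma z\rangle\le\frac{wt}{\langle g_2\rangle}\le w\Big(\frac2t-\frac23\Big). \tag{4}$$

**Theorem 1.** *Every bound level of (1) has the following properties.*

*(a) If $M\le2m_q$, then $\dot M>0$.*

*(b) If $m\ge\frac{19}{6}\mu B$, then $\dot M<0$. When $D=0$, the condition $m\ge\frac{11}{6}\mu B$ suffices.*

*Proof.* (a) Multiplying the radial equation by $ru$ and integrating gives $\langle rQ\rangle=-\int ru'^2dr<0$. Thus $\langle U\rangle>\langle r\Sigma z\rangle-E\langle r\rangle$. Since $rz-g_2=J_1>0$, we get $\dot E>\langle\Sigma J_1\rangle-E\langle r\rangle$, which is positive when $E\le0$.

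(b) Suppose $\dot E\ge0$, so that $w\le\alpha(1-t)$. Put $\theta=1$ if $D=0$ and $\theta=2$ otherwise. By (3), the virial theorem and (4),

$$\frac{2X}{t}\le2K\le\alpha(1-t)(\xi+1)+\theta\langle\Sigma z\rangle-w\le\alpha X\Big[1+2\theta-\frac{4\theta+3}{6}t\Big].$$

The product of $t$ and the last bracket increases on $[0,1]$, and $t<1$. Therefore

$$\alpha>\frac{12}{8\theta+3}, \tag{5}$$

which means $m<(8\theta+3)\mu B/6$. ∎

Neither constant in (b) can be lowered below 1. For $m<\mu B$ and small $A,C,D$, the trial function $re^{-mr/2}$ gives $E<0$, and (a) applies.

### 2.2 Expansion of all states

For a smooth function $\varphi$, define

$$\mathcal L\varphi=4Q\varphi'+2Q'\varphi-\varphi''',\qquad v_\varphi=\varphi'u-2\varphi u'.$$

Direct differentiation gives

$$(uv_\varphi'-u'v_\varphi)'=-(\mathcal L\varphi)u^2. \tag{6}$$

For $C=0$, the Wronskian in (6) tends to $2\varphi(0)u'(0)^2$ at the origin. If $\varphi(0)=0$ and $\varphi$ and its derivatives grow at most polynomially, we recover the hypervirial identity [11]

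$$\langle\mathcal L\varphi\rangle=0. \tag{7}$$

We use Descartes' rule for entire functions [12]: the number of positive zeros, counted with multiplicity, is at most the number of sign changes in the Taylor coefficients.

**Theorem 2.** *Let $C=D=0$, $A\ge0$ and $B>0$. For every bound state, $P(R)=\int_0^Ru^2dr$ satisfies*

$$\dot P(R)<0\qquad\text{for all }R>0.$$

*Moreover, $\lim_{r\to0}u^2/r^{2L+2}$ strictly decreases with $m$.*

*Proof.* We compare adjacent nodal intervals, in the spirit of Sturm and Makai [13], after subtracting an affine displacement fitted to their common node.

Since $W'=-(\alpha+\sigma r)e^{-r}<0$ and $W-\dot E$ has zero mean,

$$G_0:=u\dot u'-u'\dot u=\int_0^r(W-\dot E)u^2ds>0. \tag{8}$$

For $\varphi=(br-a)/2$ with $a\ge0$ and $b>0$, set

$$v=\dot u-v_\varphi,\qquad G=uv'-u'v,\qquad \varepsilon=W-\dot E+\mathcal L\varphi.$$

By (6), $G'=\varepsilon u^2$, with $G(0)=au'(0)^2$ and $G(\infty)=0$. At a node $r_j$,

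$$G(r_j)=G_0(r_j)-2\varphi(r_j)u'(r_j)^2. \tag{9}$$

*Step 1: the zeros of $\varepsilon$.* For some real constants $p,q$,

$$r^3e^r\varepsilon=(2a\lambda-pr^3)e^r-a\alpha r-(a+b)\alpha r^2+qr^3+\sigma(1+b)r^4.$$

The first three Taylor coefficients are $2a\lambda$, $a(2\lambda-\alpha)$ and $a(\lambda-\alpha)-b\alpha$. Among them, no positive term follows a negative one.

For $k\ge4$, the coefficient is $[2a\lambda-pk(k-1)(k-2)]/k!$, with $\sigma(1+b)\ge0$ added at $k=4$. In this block too, no positive term follows a negative one.

Whatever the coefficient of $r^3$, Descartes' rule gives the following.

- If $a\lambda>0$, then $\varepsilon$ is positive near the origin and has at most three zeros.
- If $a\lambda=0$, then $\varepsilon$ is negative near the origin and has at most two zeros.

*Step 2: $Q(r_j)<0$.* Put $\kappa^2=\sigma-E>0$. Then

$$r^2e^rQ=(\lambda+\kappa^2r^2)e^r-\alpha r-\sigma r^2$$

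has at most two positive zeros and is eventually positive. On each nodal interval $\int(u'^2+Qu^2)dr=0$, so $Q$ takes negative values on both sides of $r_j$. If $Q(r_j)\ge0$, there would be at least three zeros, counted with multiplicity.

*Step 3: fitting the displacement.* First take $a=0$. By (8) and (9), some $b>0$ makes $G(r_j)=0$. Rolle's theorem then gives a zero of $\varepsilon$ on each side of $r_j$. By Step 1 these are its only zeros and are simple, so $\varepsilon(r_j)>0$.

Now add $s(r-r_j)$ to $\varphi$, where $s=-\varepsilon(r_j)/(4Q(r_j))>0$. The new function has $a,b>0$ and satisfies $G(r_j)=\varepsilon(r_j)=0$. Rolle's theorem gives another zero of $\varepsilon$ beyond $r_j$. If $L\ge1$, then $G(0)=0$, so there is also one before $r_j$.

These exhaust the zeros allowed by Step 1. The successive signs of $\varepsilon$ are $+,-,+,-$ for $L\ge1$ and $-,+,-$ for $L=0$. In both cases the change from $-$ to $+$ occurs at $r_j$. Hence $G(r)>0$ for all $r>0$ with $r\ne r_j$.

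*Step 4: probabilities of the nodal intervals.* Since $v(r_j)=0$, the ratio $\psi=v/u$ is smooth across $r_j$. Its derivative is $G/u^2$. It therefore strictly increases across the two nodal intervals $I_{j-1}$ and $I_j$ that meet at $r_j$.

Let $\pi_i=\int_{I_i}u^2dr$. The motion of the endpoints does not contribute to $\dot\pi_i$, because $u$ vanishes there. For $i=j-1,j$,

$$\dot\pi_i=2\int_{I_i}u\dot u\,dr=2\int_{I_i}(\psi+2\varphi')u^2dr.$$

Since $\varphi'$ is constant, $\dot\pi_j/\pi_j>\dot\pi_{j-1}/\pi_{j-1}$. This holds at every node, and $\sum_i\dot\pi_i=0$. It follows that $\dot P(r_j)=\sum_{i<j}\dot\pi_i<0$.

*Step 5: points between nodes.* On each nodal interval, $\dot P'=2(\dot u/u)u^2$, and $\dot u/u$ strictly increases by (8). Thus $\dot P$ has no interior maximum there. Step 4 and $\dot P(0)=\dot P(\infty)=0$ give $\dot P<0$ everywhere.

Finally, $\dot u/u$ is increasing near the origin, where $\dot P<0$. Its limit at the origin must be negative, which proves the last claim. ∎

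Integration by parts shows that $\langle f\rangle$ is nonincreasing in $m$ for every fixed nonincreasing $f$. In particular, all positive radial moments strictly increase. Also, $|\Psi(0)|^2$ strictly decreases for every S state.

### 2.3 Four elementary inequalities

The next lemma supplies test functions for Theorem 3. All decimals in this section are exact.

**Lemma.** *Let $0\le\eta\le1$ and $\nu=1+7\eta$. Define*

$$\varphi=\frac{2J_1+\nu J_2}{20},\qquad y=4\varphi',\qquad h=\frac{6g_2+25g_3+16g_4}{100},\qquad H=\int_0^rh\,ds.$$

*Then, for $r>0$,*

$$r+2\varphi-\tfrac32y-(z-\eta)e^ry'\ge0, \tag{10}$$

$$1+\frac{4\varphi''}{r}-\frac{6(1+r)\varphi'}{r^2}+\frac{2(r^2+2r+2)\varphi}{r^3}\ge\eta e^{-r}, \tag{11}$$

$$r-y+2\varphi-\frac hr\ge0.34\,r, \tag{12}$$

$$g_3-yg_2-2\varphi re^{-r}-(z-\eta)h-\tfrac12e^{-r}H\le0.07\,\eta g_2. \tag{13}$$

*Proof.* Explicitly,

$$\begin{aligned}
20\varphi&=(2+\nu)r-2-2\nu+(2+2\nu+\nu r)e^{-r},\\
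100h&=152-(152+152r+73r^2+16r^3)e^{-r},\\
100H&=152r-546+(546+394r+121r^2+16r^3)e^{-r}.
\end{aligned}$$

In each case we multiply the difference claimed to be nonnegative by a positive factor, and write the result as $f=\sum_kf_kr^k/k!$.

*For (10),* the factor $5e^r$ gives

$$f=\Big[\big(\tfrac{11}2-\tfrac52\eta+7\eta^2\big)r-\tfrac{17}2-\tfrac{31}2\eta\Big]e^r+6+\tfrac52\nu+3\nu r.$$

Here $f_0=2\eta$, $f_1=3\eta+7\eta^2$, and

$$f_2=\tfrac52-\tfrac{41}2\eta+14\eta^2>-9\eta,\quad f_3=8-23\eta+21\eta^2>0,\quad f_4=\tfrac{27}2-\tfrac{51}2\eta+28\eta^2>6.$$

The later $f_k$ increase with $k$. Since $f_1^2\ge84\eta^3$, the arithmetic–geometric mean inequality gives

$$f\ge f_1r+\tfrac14r^4-\tfrac92\eta r^2\ge\big[3(21/4)^{1/3}-\tfrac92\big]\eta r^2\ge0.$$

*For (11),* the factor $20r^3e^r$ gives

$$\begin{aligned}
f={}&20r^3(e^r-\eta)+2\big[(2r^3-4r^2-6r-4)e^r+12r^2+10r+4\big]\\
&+\nu\big[(2r^3-6r^2-10r-8)e^r+12r^3+20r^2+18r+8\big].
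\end{aligned}$$

Here $f_0=f_1=f_2=0$, $f_3=62-50\eta$, $f_4=352-504\eta$ and $f_5=1154-406\eta$. All later coefficients are positive. Thus $f\ge r^3(2-\frac{19}3r+\frac{187}{30}r^2)>0$, since the quadratic has negative discriminant.

*For (12),* the factor $100re^r$ gives

$$f=\big[(86+10\nu)r^2-(60+40\nu)r-152\big]e^r+152+(212+40\nu)r+(73+30\nu)r^2+16r^3.$$

Here $f_0=f_1=0$, $f_2=46$, $f_3=280-60\nu$ and $f_4=640-40\nu$. For $k\ge5$,

$$f_k=86k(k-1)-60k-152+10\nu k(k-5)>0.$$

Since $\nu\le8$, we have $f\ge r^2(23-\frac{100}3r+\frac{40}3r^2)>0$.

*For (13),* both sides are affine in $\eta$, so it suffices to treat $\eta=0$ and $\eta=1$. Use the factor $100e^{2r}$. At $\eta=0$,

$$f=12e^{2r}+(-16r^3+57r^2+4r-497)e^r+485+469r+\tfrac{327}2r^2+24r^3.$$

The coefficients $f_0,\dots,f_9$ are $0,0,0,1,11,87,85,101,423,1723$. For $k\ge10$, $f_k>12\cdot2^k-16k(k-1)(k-2)>0$.

At $\eta=1$,

$$f=7e^{2r}+(200r^2-271r-632)e^r+625+889r+\tfrac{747}2r^2+24r^3.$$

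The coefficients $f_0,\dots,f_4$ are $0,0,1,-45,796$, and all later ones are positive. Thus $f\ge r^2(\frac12-\frac{15}2r+\frac{199}6r^2)>0$. ∎

### 2.4 The mass curve of every level

Write $\langle\cdot\rangle_0$ for an expectation in the corresponding vacuum state.

**Theorem 3.** *Let $C=D=0$ and $A,B>0$. For every $n$, $L$ and $0<m<m_{nL}$,*

$$\dot M=0\quad\Longrightarrow\quad\ddot M<0. \tag{14}$$

*There is a number $\Gamma_{nL}\ge\frac29(n+L+1)^4$, depending only on $n$ and $L$, such that the following are equivalent:*

1. *$M$ strictly decreases on the whole interval $(0,m_{nL})$;*
2. *$\langle r^2\rangle_0\ge2B/A$;*
3. *$4\mu^2B^3/A\le\Gamma_{nL}$.*

*If these conditions fail, $M$ either increases until dissociation, or increases to a single maximum and then decreases. For $L=0$, only the second alternative occurs.*

*Proof.* Suppose $\dot E=0$. Then $w=\sigma\langle g_2\rangle=\alpha(1-t)$. Theorem 1(a) and the binding condition give $0<\eta:=E/\sigma<1$, and (5) gives $\alpha>1$. Take the functions of the Lemma with this $\eta$, and hold them fixed as $m$ varies.

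*Step 1: bounding the response of the wave function.* Differentiate $\dot E=\langle W\rangle$ and (7), and add the results. With $\varepsilon=W+\mathcal L\varphi$,

$$\ddot E=\langle\dot W+yW+2\varphi W'\rangle-\int_0^\infty\varepsilon'\dot P\,dr. \tag{15}$$

We claim that $\varepsilon'\le0$. The centrifugal part of $\varepsilon$ is

$$\frac{4\lambda(r\varphi'-\varphi)}{r^3}=4\lambda\int_0^1\tau^2\,\frac{\varphi''(\tau r)}{\tau r}\,d\tau.$$

It is nonincreasing, because $\varphi''/r=(2/r+\nu)e^{-r}/20$ decreases.

Let $\ell_1$ and $\ell_2$ be the left sides of (10) and (11). The derivative of the remaining part of $\varepsilon$ is

$$-\sigma e^{-r}\ell_1-\alpha e^{-r}\ell_2-\varphi''''\le-\eta e^{-2r}-\varphi''''.$$

This is nonpositive, because

$$-20e^{2r}\varphi''''=(2\nu-2-\nu r)e^r\le7\eta(2-r)e^r\le7e\eta<20\eta.$$

The claim follows. By Theorem 2, the last term of (15), including its minus sign, is nonpositive.

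*Step 2: bounding the expectation.* Drop that term and subtract $\langle\mathcal L(H/4)\rangle=0$. This introduces the terms $-\lambda(rh-H)/r^3$ and $-\alpha e^{-r}(1+r)H/(2r^2)$. Both are nonpositive, so we drop them too. The remaining expression is

$$\ddot E\le-\alpha\Big\langle e^{-r}\Big(r-y+2\varphi-\frac hr\Big)\Big\rangle+\sigma\langle\ell_3\rangle+\frac14\langle h''\rangle,$$

where $\ell_3$ is the left side of (13). Furthermore,

$$100e^rh''=6+44r+23r^2-16r^3\le6+53r.$$

Using (12), (13), $\alpha>1$ and $\langle r\rangle_*\ge1/\xi$, we obtain

$$\frac{\xi\ddot E}{w}\le-0.2075+0.07\,\eta\xi+0.015\,\frac\xi\alpha. \tag{16}$$

*Step 3: the virial theorem.* Here $2K=w\xi+\sigma t$ and $E=K+\sigma t-w\xi$. Hence $\xi\langle g_2\rangle=3t-2\eta$. Put $s=\eta/t$. By (4),

$$t\xi\le6-4s,\qquad \eta\xi\le s(6-4s).$$

By (3) and (4),

$$2(1-t)\xi\le2Kt=\alpha(1-t)\Big(t\xi+\frac{t^2}{\langle g_2\rangle}\Big)\le\alpha(1-t)(8-4s),$$

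so $\xi/\alpha\le4-2s$. Substitution in (16) gives

$$\frac{\xi\ddot E}{w}\le-0.1475+0.39s-0.28s^2<0,$$

since the discriminant is $0.1521-0.1652<0$. This proves (14).

*Step 4: the criterion.* Return to physical units. As $m\downarrow0$, the string term increases to $Ar$, and the screened Coulomb term converges to $-B/r$ with error at most $Bm$. The eigenvalues and eigenfunctions converge to their vacuum values. Their decay is uniformly exponential, since $Q$ has a positive lower bound outside a fixed radius. Therefore

$$\dot E(0^+)=B-\tfrac12A\langle r^2\rangle_0=:s_0(B).$$

Theorem 2 gives $\partial_B\dot E=-\partial_m\langle e^{-mr}/r\rangle\ge\langle e^{-mr}\rangle$. Integrating in $B$ and letting $m\downarrow0$ yields $s_0(B_2)-s_0(B_1)\ge B_2-B_1$ for $B_2>B_1$. The continuous function $s_0$ is negative for small $B$, so it has exactly one zero. By scaling, this zero corresponds to a value $\Gamma_{nL}$ of $4\mu^2B^3/A$. Conditions 2 and 3 are thus equivalent.

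By (14), $\dot E$ passes from positive to negative at each of its zeros, so it has at most one. This settles the cases $s_0<0$ and $s_0>0$. If $s_0=0$, approaching $B$ from below gives $\dot E\le0$ at each $m<m_{nL}$. Equality is excluded by (14).

*Step 5: the lower bound on $\Gamma_{nL}$.* Use units $2\mu=A=1$ and take $B^3=\Gamma_{nL}$. Put $\rho^2=\langle r^2\rangle_0=2B$. The vacuum virial theorem gives

$$E=\tfrac32\langle r\rangle_0-\tfrac B2\langle1/r\rangle_0\le\tfrac54\rho.$$

As in the envelope method [14], $r\ge2\rho-\rho^2/r$ permits comparison with a Coulomb problem. This gives $E\ge2\rho-9B^2/[4(n+L+1)^2]$. The two bounds imply $B^3\ge\frac29(n+L+1)^4$.

*Step 6: S waves.* For $L=0$, the regular solution at threshold is asymptotic to a nonzero affine function, so it is not square integrable. By Fatou's lemma, the norm of the regular solution with unit initial slope diverges as $m\uparrow m_{n0}$. The normalized $u$ therefore tends to zero locally uniformly. Hence $\dot E\to-A/m_{n0}^2<0$, and the mass cannot increase all the way to dissociation. ∎

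### 2.5 Nodeless levels of the extended potential

For $C>0$, the function $W$ is no longer monotone. A variational argument still covers the lowest level of each partial wave.

**Theorem 4.** *For all $A,B>0$, $C,D\ge0$ and $L\ge0$, the nodeless level of (1) satisfies (14) wherever it is bound.*

*Proof.* Suppose $\dot E=0$, so that $\langle U\rangle=w$. Put $Y=g_3/g_2$ and $p=r-Y=J_2/g_2$. The trial function $[1+(m-1)Y/4]u$ gives

$$\ddot E\le\langle\dot W+YW+\tfrac18Y'^2\rangle=-\langle pU\rangle+\tfrac18\langle Y'^2\rangle. \tag{17}$$

The virial theorem and $-U'\le U$ imply

$$E+K=\langle(rV)'\rangle\le\langle(2\sigma+3\delta r)z\rangle\le3\langle\Sigma z\rangle\le6w/t.$$

Since $E>0$ by Theorem 1(a), (3) gives $w>X/6$.

The function $J_2$ is log-concave, being a twice iterated integral of the log-concave function $re^{-r}$. Thus $p=J_2/J_2'$ increases. Two applications of Chebyshev's inequality give

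$$\langle pU\rangle\ge w\langle p\rangle_*>\frac{1-t}{6}\Big\langle\frac1z\Big\rangle_*\langle p\rangle_*\ge\frac16\Big\langle\frac{p}{e^r-1}\Big\rangle.$$

By (17), it remains to show $3Y'^2\le4p/(e^r-1)$. Since $Y'=rp/(e^r-1-r)$, this is equivalent to the nonnegativity of

$$4e^{3r}-(12+12r-6r^2+3r^3)e^{2r}+(12+24r)e^r-4-12r-6r^2-r^3.$$

Its derivatives at zero vanish through order seven. For $k\ge8$, the $k$th derivative is

$$4\cdot3^k-2^kb_k+12+24k,\qquad b_k=\tfrac18(3k^3-21k^2+66k+96).$$

We have $b_8=102<4(3/2)^8$ and $3b_k-2b_{k+1}=\frac38k(k^2-13k+44)>0$. By induction, $2^kb_k<4\cdot3^k$ for all $k\ge8$. All these derivatives are therefore positive. ∎

## 3. Binding Energies and Thermodynamic Quantities

For $C=D=0$, the binding energy $\Delta=A/m-E$ satisfies

$$\dot\Delta=-\Big\langle Be^{-mr}+A\int_r^\infty se^{-ms}ds\Big\rangle.$$

The averaged function strictly decreases in both $r$ and $m$. Theorem 2 therefore gives

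$$\dot\Delta<0,\qquad\ddot\Delta>0\qquad\text{for every }n,L.$$

Linear extrapolation thus never overestimates the dissociation point: $m_{nL}\ge m+\Delta/|\dot\Delta|$. Taking $A=0$ shows that every Yukawa eigenvalue is strictly concave in the screening mass.

As in [5], form $Z=\sum_ie^{-E_i/T}$ from a fixed finite set of bound levels. Let $F=-T\ln Z$ and $p_i=e^{-E_i/T}/Z$. The entropy is

$$\mathcal S=-\frac{dF}{dT}=-\sum_ip_i\ln p_i-\frac{dm_D}{dT}\sum_ip_i\dot E_i.$$

Suppose $dm_D/dT>0$. In the region of Theorem 1(b), $\mathcal S$ exceeds the Gibbs entropy and $F$ strictly decreases. For $C=D=0$, this holds throughout the bound region if all included levels satisfy condition 2 of Theorem 3.

## 4. Numerical Consequences and Discussion

The numbers in this section come from substituting published parameters into closed formulas. At $m=0$, the trial function $re^{-r/a_0}$ with $a_0=1/(\mu B)$ gives

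$$E_{1S}\le\bar E=-\frac{\mu B^2}{2}+\frac32Aa_0+\frac{2C}{a_0^2}+3Da_0^2.$$

If $\bar E<0$, Theorem 1(a) shows that the 1S mass initially rises.

**Parameters of Ref. [1].** Take $A=0.192\ \mathrm{GeV}^2$, $B=0.471$, $m_c=1.32$ GeV and $m_b=4.746$ GeV. The dividing vacuum rms radius is $\sqrt{2B/A}\approx0.44$ fm. The explicit bound on $\Gamma_{nL}$ already gives the following.

| System | $4\mu^2B^3/A$ | Masses guaranteed to decrease until dissociation |
|---|---|---|
| Charmonium | 0.95 | All levels with $n+L\ge1$ |
| Bottomonium | 12.3 | All levels with $n+L\ge2$ |

For $\Upsilon(1S)$, $\bar E<-0.005$ GeV, so its mass has exactly one maximum. The remaining levels, $J/\psi$, $\chi_b(1P)$ and $\Upsilon(2S)$, are decided by their vacuum radii through condition 2. We have not evaluated those radii.

**Parameters of Ref. [5].** The couplings listed there give $\bar E\approx-0.027$ GeV for charmonium and $\bar E\approx-2.790$ GeV for bottomonium. The exact vacuum 1S masses are therefore below 2.40 GeV and 6.86 GeV. By comparison, the expanded formula in [5] gives 3.108 GeV and 9.489 GeV at low temperature. Couplings fitted to that formula cannot be carried over to the unexpanded potential.

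With these couplings, Theorems 1 and 4 show that both exact 1S masses rise above $2m_q$, reach a single maximum and then decrease. The maxima occur below $m=2.30$ GeV and $m=11.92$ GeV, respectively. The high-temperature decrease reported in [5] is thus a true property of the model, but for these states it is preceded by a rise.

## 5. Conclusion

In the screened Cornell model, every bound state expands as screening grows, every binding energy is convex, and every mass has at most one turning point. The vacuum radius alone decides whether a mass decreases throughout its bound region.

For the extended potential, the high-temperature decrease holds for all levels. Uniqueness of the turning point is proved for nodeless levels, and is not claimed for radial excitations when $C$ or $D$ is positive.

These results concern the real potential (1) with temperature-independent couplings. Adding a temperature-dependent constant would change the mass curves, but not the wave functions or binding energies. Complex potentials, which describe thermal widths, are not covered.

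## Data Availability

All results are analytic. No simulations were performed and no data were generated.
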